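\documentclass[a4paper,10pt]{amsart}

\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\Pa}{\mathscr{P}}
\newcommand{\Te}{\mathfrak{T}}

\swapnumbers
\numberwithin{equation}{section}
\makeatletter
  \let\c@equation\c@subsection
\makeatother

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\title[Two-weight inequalities by summation by parts]{Two-weight norm inequalities for potential type operators by summation by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Kairema's theorem that the two-weight $L^p\to L^q$ norm, $1<p\leq q<\infty$, of a potential type operator on a geometrically doubling quasi-metric space is comparable to the sum of its two local testing constants over finitely many dyadic systems. The measures may have atoms, annuli may be empty, and the kernel need not be symmetric. No maximum principle, stopping cubes or Carleson embedding theorem are used. The proof rests on three telescoping sums and the inequalities of H\"older, Minkowski and Doob, and it gives an explicit constant.
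\end{abstract}

\maketitle

\section{Introduction}
Two-weight theorems for positive integral operators are usually proved in two stages. The operator is first compared with dyadic models, and the models are then estimated by a stopping time argument. A.~Kairema \cite{K} carried this out in geometrically doubling quasi-metric spaces, where the adjacent dyadic systems of \cite{HK} take the place of the translates of the Euclidean lattice.

In this note both stages are done by telescoping. The increments of the infima of the kernel define the model. The increments of two maximal functions then split its bilinear form into two terms, one for each testing condition.

\subsection{Set-up: measures, kernels and testing constants}\label{setup}
Let $\rho$ be a quasi-metric on $X$, with $\rho(x,y)\leq A_0(\rho(x,z)+\rho(z,y))$ for some $A_0\geq 1$, and write $B(x,r)=\{y\colon \rho(x,y)<r\}$. We assume that $X$ is \emph{geometrically doubling}: every ball is covered by at most $A_1$ balls of half its radius. Let $\sigma$ and $\omega$ be positive Borel measures for which balls are measurable and of finite measure. Throughout, $p'=p/(p-1)$ and $\infty\cdot 0=0$.

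\begin{definition}[Potential type operator]
Let $K\colon X\times X\to[0,\infty]$ be a kernel, measurable in the sense that
\[
T(f\,d\sigma)(x)=\int_X K(x,y)f(y)\,d\sigma(y),\qquad
T^\ast(g\,d\omega)(y)=\int_X K(x,y)g(x)\,d\omega(x)
\]
are well defined and mutually adjoint on non-negative measurable functions. Then $T$ is \emph{of potential type} if to each $k_2>1$ there corresponds a $k_1>1$ with
\begin{equation}\label{kernel}
\begin{split}
K(x,y)&\leq k_1K(x',y)\quad\text{if }\rho(x',y)\leq k_2\rho(x,y),\\
K(x,y)&\leq k_1K(x,y')\quad\text{if }\rho(x,y')\leq k_2\rho(x,y).
\end{split}
\end{equation}
\end{definition}

Let $\D^1,\ldots,\D^L$ be the adjacent dyadic systems with parameter $\delta$, which are recalled in \ref{adjacent}. The \emph{testing constants} of $T$ are
\[
\Te:=\sup_Q\sigma(Q)^{-1/p}\|\chi_QT(\chi_Q\,d\sigma)\|_{L^q_\omega},\qquad
\Te^\ast:=\sup_Q\omega(Q)^{-1/q'}\|\chi_QT^\ast(\chi_Q\,d\omega)\|_{L^{p'}_\sigma},
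\]
where $Q$ runs through $\bigcup_{t=1}^L\D^t$. In \cite{K} they are denoted by $[\sigma,\omega]_{S_{p,q}}$ and $[\omega,\sigma]^\ast_{S_{q',p'}}$.

\subsection{Earlier results and proofs}
Testing conditions originate with Sawyer \cite{S82,S88}. In spaces of homogeneous type with additional structure they were studied by Sawyer, Verbitsky, Wheeden and Zhao \cite{SW,SWZ,VW}, and the general theorem below is \cite[Theorem 1.12]{K}. The proof in \cite{K} follows \cite{SWZ}. It uses a maximum principle on the level sets of the model operator, an absorption argument with an a priori finiteness lemma, and a splitting into three sums, two of which need principal cubes.

Shorter arguments are known for the dyadic operators $\sum_Q\lambda_Q\chi_Q\int_Qf\,d\sigma$. The testing theorem for these is due to Nazarov, Treil and Volberg \cite{NTV} for $p=q=2$, and to Lacey, Sawyer and Uriarte-Tuero \cite{LSU} for $p\leq q$. The simplest proofs that we know of are those of Treil \cite{T} and Hyt\"onen \cite[Section 6]{H}; the method of the latter is also that of \cite{HHL} and of the recent paper \cite{GL}. These proofs construct sparse families of stopping cubes and regroup the bilinear form accordingly. They then replace one function by pieces adapted to the stopping cubes of the other, and sum the pieces by the Carleson embedding theorem.

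The work closest to ours is that of H\"anninen and Verbitsky \cite[Lemma 3.5 and Proposition 4.5]{HV}. For $1<q<p$ they show that such a dyadic operator is bounded if and only if two associated maximal operators are. They replace averages by their running maxima, expand these into increments, and split the resulting double sum in two. Our summation by parts is a variant of their device.

\subsection{Aims of this note}
We give a new proof of the following result.

\begin{theorem}[Kairema]\label{main}
Let $1<p\leq q<\infty$, let $X$, $\sigma$ and $\omega$ be as in \ref{setup}, and let $T$ be a potential type operator. Then
\[
\max\{\Te,\Te^\ast\}\leq\|T\|_{L^p_\sigma\to L^q_\omega}\leq 4Lk_1^2\,p'q\,(\Te+\Te^\ast),
\]
where $k_1$ is the constant in \eqref{kernel} that corresponds to $k_2=16A_0^4\delta^{-2}$.
\end{theorem}

Two observations make the proof short. The first is to build the model from \emph{infima} of $K$ over nested rectangles. These increase automatically, so the model lies below $K$ and inherits the testing conditions. The hypothesis \eqref{kernel} is needed only in Lemma~\ref{geom}.

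The second is to sum by parts so that the resulting maximal operators contain the testing functions themselves, rather than their averages as in \cite{HV}. These functions decrease from one generation to the next. For this reason one more telescoping sum bounds the maximal operators, and none of the stopping time steps listed above is needed. Apart from the existence of the dyadic systems, which is part of the statement, the only result that we quote is Doob's inequality.

\begin{remark}
A factor $k_1^2$ also occurs in \cite[Lemma 3.6]{K}, where it is counted among the geometric constants. Some dependence on $k_1$ is unavoidable. Indeed, let $X=\Z$ and $p=q=2$, and let $\sigma=\omega$ be the counting measure of $\{1,\ldots,N\}$. Put $K(x,y)=(xy)^{-1/2}$ on $\{1,\ldots,N\}^2$ and $K=1$ elsewhere. Then \eqref{kernel} holds with $k_1=N$, and $\|T\|=\sum_{x=1}^N1/x$, whereas $\Te=\Te^\ast\leq 2\|T\|^{1/2}$.
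\end{remark}

\section{Dyadic notation and a geometric lemma}

\subsection{Adjacent systems}\label{adjacent}
Fix $\delta>0$ with $96A_0^6\delta\leq 1$. Hyt\"onen and Kairema \cite{HK} construct families of \emph{cubes} $\D^t=\bigcup_{k\in\Z}\D^t_k$, $t=1,\ldots,L$, where $L=L(A_0,A_1,\delta)$. Of their properties, listed in \cite[Section 2.2]{K}, we use three.
\begin{enumerate}
\item[(D1)] Each $\D^t_k$ is a countable partition of $X$ into Borel sets, and $\D^t_{k+1}$ refines $\D^t_k$. We write $Q^k(x,t)$ for the cube of $\D^t_k$ that contains $x$.
\item[(D2)] Each cube of $\D^t_k$ lies in a ball of radius $4A_0^2\delta^k$. Hence its diameter is at most $8A_0^3\delta^k$.
\item[(D3)] For all $x\in X$ and $k\in\Z$ there is a $t$ with $B(x,\delta^{k+1})\subseteq Q^k(x,t)$.
\end{enumerate}

\subsection{Filtrations}
By a \emph{filtration} we mean a sequence $(\Pa_j)_{j\geq0}$ of countable partitions of $X$ into Borel sets (\emph{cells}) of finite $\sigma$- and $\omega$-measure, each partition refining the preceding one. The cell of $\Pa_j$ that contains $x$ is $Q_j(x)$. A function is \emph{$\Pa_j$-measurable} if it is constant on every cell of $\Pa_j$.

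For $\mu\in\{\sigma,\omega\}$ let $\langle h\rangle^\mu_Q:=\mu(Q)^{-1}\int_Qh\,d\mu$, which is $0$ if $\mu(Q)=0$. Doob's inequality \cite[Section 14.11]{W}, applied on each cell of $\Pa_0$, states that
\begin{equation}\label{doob}
\Big\|\sup_{j\geq0}\,\langle h\rangle^\mu_{Q_j(\cdot)}\Big\|_{L^s_\mu}\leq s'\|h\|_{L^s_\mu},\qquad 1<s<\infty,\quad 0\leq h\in L^s_\mu.
\end{equation}

From now on, $k_1$ and $k_2$ are as in Theorem~\ref{main}.

\begin{lemma}\label{geom}
If $x\neq y$, there are $k\in\Z$ and $t\in\{1,\ldots,L\}$ such that $y\in Q^k(x,t)$ and
\[
K(x,y)\leq k_1^2K(x',y')\quad\text{for all }x'\in Q^{k+3}(x,t),\ y'\in Q^k(x,t).
\]
\end{lemma}

\begin{proof}
Choose $k$ with $\delta^{k+2}\leq\rho(x,y)<\delta^{k+1}$, and then $t$ by (D3), so that $y\in Q^k(x,t)$. Put $d:=\delta^{k+2}/(2A_0)$. By (D2) we have $\rho(x,x')\leq8A_0^3\delta^{k+3}\leq d$. Thus
\[
\rho(x,y)\geq d\quad\text{and}\quad\rho(x',y)\geq A_0^{-1}\rho(x,y)-\rho(x,x')\geq d.
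\]
All four points lie in $Q^k(x,t)$, whose diameter is at most $8A_0^3\delta^k=k_2d$. Hence $\rho(x',y)\leq k_2\rho(x,y)$ and $\rho(x',y')\leq k_2\rho(x',y)$, and \eqref{kernel} gives $K(x,y)\leq k_1K(x',y)\leq k_1^2K(x',y')$.
\end{proof}

\section{Dyadic models below $T$}

\begin{definition}[Dyadic operator]\label{def:dyadic}
Let $(\Pa_j)$ be a filtration, and let $\lambda_j\colon X\to[0,\infty)$ be $\Pa_{j+1}$-measurable for each $j\geq0$. For $i\geq0$ put
\[
H_i(x,y):=\sum_{j\geq i}\lambda_j(x)\chi_{Q_j(x)}(y).
\]
The associated \emph{dyadic operator} is $S(f\,d\sigma)(x):=\int_XH_0(x,y)f(y)\,d\sigma(y)$, and its \emph{testing functions} are
\[
u_i(x):=\int_XH_i(x,y)\,d\sigma(y),\qquad v_i(y):=\int_XH_i(x,y)\,d\omega(x).
\]
\end{definition}

The functions $H_i$, $u_i$ and $v_i$ decrease as $i$ increases, and
\begin{equation}\label{support}
H_i(x,y)=0\quad\text{unless $x$ and $y$ lie in the same cell of $\Pa_i$.}
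\end{equation}

\subsection{The model operators}
Given integers $n\geq1$, $1\leq t\leq L$ and $0\leq r\leq2$, consider the filtration $\Pa_j:=\D^t_{3j+r-n}$. Put $\varphi_{-1}:=0$ and
\[
\varphi_j(x):=\min\Big\{n,\ \inf_{Q_{j+1}(x)\times Q_j(x)}K\Big\},\qquad\lambda_j:=\varphi_j-\varphi_{j-1},\qquad j\geq0.
\]
The parameter $n$ serves only as a truncation. The rectangles shrink as $j$ increases, so $\lambda_j\geq0$, and $\lambda_j$ is $\Pa_{j+1}$-measurable. We denote the resulting dyadic operator by $S^{n,t,r}$, and its kernel $H_0$ by $H^{n,t,r}$.

\begin{lemma}[Kernel comparison]\label{compare}
We have $H^{n,t,r}\leq K$ everywhere, and
\[
K(x,y)\leq k_1^2\liminf_{n\to\infty}\sum_{t=1}^L\sum_{r=0}^2H^{n,t,r}(x,y)\quad\text{for }x\neq y.
\]
\end{lemma}

\begin{proof}
The indices $j$ with $y\in Q_j(x)$ form an initial segment of $\{0,1,\ldots\}$. So the sum defining the kernel telescopes, and with $\sup\emptyset=0$ we get
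\[
H^{n,t,r}(x,y)=\sup\{\varphi_j(x)\colon j\geq0,\ y\in Q_j(x)\}\leq K(x,y).
\]
If $x\neq y$, take $k$ and $t$ from Lemma~\ref{geom}. For every $n\geq\max\{1,-k\}$ we can write $k=3j+r-n$ with $j\geq0$ and $0\leq r\leq2$. Then $H^{n,t,r}(x,y)\geq\varphi_j(x)\geq\min\{n,k_1^{-2}K(x,y)\}$.
\end{proof}

\begin{remark}
We use rectangles rather than squares because \eqref{kernel} does not imply $K(x,y)\approx K(y,x)$ when annuli may be empty. On $X=\{a,b\}$, the kernel with $K(b,a)=0$ and $K=1$ elsewhere satisfies \eqref{kernel}, and every symmetric kernel below a multiple of it vanishes at $(a,b)$. The comparison with symmetric models in \cite[Proposition 3.2 and Lemma 3.6(i)]{K} therefore does not cover such kernels. The present proof does.
\end{remark}

Theorem~\ref{main} now reduces to the next proposition, which is proved in Section~\ref{sec:strong}.

\begin{proposition}\label{dyadic}
Let $1<p\leq q<\infty$, and let $S$ be a dyadic operator as in Definition~\ref{def:dyadic}. Suppose that $N,N^\ast<\infty$ satisfy
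\begin{equation}\label{test}
\|\chi_Qu_i\|_{L^q_\omega}\leq N\sigma(Q)^{1/p},\qquad
\|\chi_Qv_i\|_{L^{p'}_\sigma}\leq N^\ast\omega(Q)^{1/q'}
\end{equation}
for all $i\geq0$ and $Q\in\Pa_i$. Then $\|S\|_{L^p_\sigma\to L^q_\omega}\leq p'q\,(N+N^\ast)$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{main}]
The lower bound follows by applying $T$ and $T^\ast$, which have the same norm, to $\chi_Q$. For the upper bound, assume that $\Te,\Te^\ast<\infty$, and let $0\leq f\in L^p_\sigma$. By Lemma~\ref{compare} and Fatou's lemma,
\begin{equation}\label{pointwise}
T(f\,d\sigma)\leq Df+k_1^2\liminf_{n\to\infty}\sum_{t,r}S^{n,t,r}(f\,d\sigma),\qquad Df(x):=K(x,x)\sigma(\{x\})f(x).
\end{equation}
By \eqref{support} and $H^{n,t,r}\leq K$, the testing functions of $S^{n,t,r}$ satisfy $u_i\leq T(\chi_Q\,d\sigma)$ and $v_i\leq T^\ast(\chi_Q\,d\omega)$ on each $Q\in\Pa_i$. Hence $\|S^{n,t,r}\|\leq p'q(\Te+\Te^\ast)$ by Proposition~\ref{dyadic}.

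The function $Df$ vanishes outside the countable set of atoms of $\sigma$. For an atom $x$ and $Q=Q^k(x,1)$ we have
\[
K(x,x)\sigma(\{x\})\omega(\{x\})^{1/q}\leq\|\chi_QT(\chi_Q\,d\sigma)\|_{L^q_\omega}\leq\Te\,\sigma(Q)^{1/p},
\]
and $\sigma(Q)\to\sigma(\{x\})$ as $k\to\infty$. Since $q\geq p$, it follows that
\[
\|Df\|_{L^q_\omega}^q\leq\Te^q\sum_x\big(f(x)^p\sigma(\{x\})\big)^{q/p}\leq\Te^q\|f\|_{L^p_\sigma}^q.
\]
Taking norms in \eqref{pointwise} and using Fatou's lemma again, we obtain $\|T\|\leq\Te+3Lk_1^2\,p'q\,(\Te+\Te^\ast)$.
\end{proof}

\section{The strong type estimate for dyadic operators}\label{sec:strong}

For a sequence $(a_i)_{i\geq0}$ we write $\Delta a_i:=a_i-a_{i-1}$, where $a_{-1}:=0$. All the series below have non-negative terms, so they may be rearranged freely.

The testing conditions enter only through the following lemma. It is a version of Sawyer's theorem on maximal operators \cite{S82}; compare \cite[Proposition 3.7]{HV}. Its proof is the familiar integration over level sets (see \cite[Section 4]{T}), written in terms of increments.

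\begin{lemma}\label{maximal}
Let $1<p\leq q<\infty$. Let $u_0\geq u_1\geq\ldots\geq0$ be measurable functions with $\|\chi_Qu_i\|_{L^q_\omega}\leq N\sigma(Q)^{1/p}$ for all $i$ and $Q\in\Pa_i$. Let $0\leq F_0\leq F_1\leq\ldots$, where $F_i$ is finite and $\Pa_i$-measurable, and put $F:=\sup_iF_i$. Then
\[
\Big\|\sup_iu_iF_i\Big\|_{L^q_\omega}\leq N\|F\|_{L^p_\sigma}.
\]
\end{lemma}

\begin{proof}
Write $\Delta(F_i^p)=\sum_{Q\in\Pa_i}c_{i,Q}\chi_Q$ with constants $c_{i,Q}\geq0$, so that $F^p=\sum_{i,Q}c_{i,Q}\chi_Q$. Since $u_j\leq u_i$ for $i\leq j$,
\[
(u_jF_j)^p=u_j^p\sum_{i\leq j}\Delta(F_i^p)\leq\sum_{i,Q}c_{i,Q}\chi_Qu_i^p\quad\text{for every }j.
\]
Minkowski's inequality in $L^{q/p}_\omega$ now gives
\[
\Big\|\sup_ju_jF_j\Big\|_{L^q_\omega}^p\leq\sum_{i,Q}c_{i,Q}\|\chi_Qu_i\|_{L^q_\omega}^p\leq N^p\sum_{i,Q}c_{i,Q}\sigma(Q)=N^p\|F\|_{L^p_\sigma}^p.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{dyadic}]
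Let $0\leq f\in L^p_\sigma$ and $0\leq g\in L^{q'}_\omega$. The running maxima
\[
F_j(x):=\max_{0\leq i\leq j}\langle f\rangle^\sigma_{Q_i(x)},\qquad G_j(x):=\max_{0\leq i\leq j}\langle g\rangle^\omega_{Q_i(x)}
\]
are finite and $\Pa_j$-measurable, and they increase to limits $F$ and $G$. Put $e_j(x):=\lambda_j(x)\sigma(Q_j(x))$, so that
\[
u_i=\sum_{j\geq i}e_j\quad\text{and}\quad S(f\,d\sigma)\leq\sum_{j\geq0}e_jF_j.
\]
As $e_jF_j$ is $\Pa_{j+1}$-measurable, we have $\int e_jF_jg\,d\omega\leq\int e_jF_jG_{j+1}\,d\omega$. We insert the product rule
\[
F_jG_{j+1}=\sum_{i=0}^j(F_iG_{i+1}-F_{i-1}G_i)=\sum_{i=0}^j\big(F_i\,\Delta G_{i+1}+G_i\,\Delta F_i\big)
\]
and sum over $j\geq i$ first. This yields
\[
\int_XS(f\,d\sigma)\,g\,d\omega\leq\sum_{i\geq0}\int_Xu_iF_i\,\Delta G_{i+1}\,d\omega+\sum_{i\geq0}\int_Xu_iG_i\,\Delta F_i\,d\omega.
\]
The function $h=G_i\,\Delta F_i$ is $\Pa_i$-measurable, so $h(x)H_i(x,y)=h(y)H_i(x,y)$ by \eqref{support}. Integrating in both variables shows that $\int u_ih\,d\omega=\int v_ih\,d\sigma$. Since $\sum_i\Delta G_{i+1}\leq G$ and $\sum_i\Delta F_i=F$, we conclude that
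\begin{align*}
\int_XS(f\,d\sigma)\,g\,d\omega
&\leq\int_X\Big(\sup_iu_iF_i\Big)G\,d\omega+\int_X\Big(\sup_iv_iG_i\Big)F\,d\sigma\\
&\leq(N+N^\ast)\|F\|_{L^p_\sigma}\|G\|_{L^{q'}_\omega}\\
&\leq p'q\,(N+N^\ast)\|f\|_{L^p_\sigma}\|g\|_{L^{q'}_\omega}.
\end{align*}
The second step uses H\"older's inequality and Lemma~\ref{maximal}. The lemma is applied once as stated, and once to $v_i$ and $G_i$ with $(\omega,\sigma,q',p')$ in place of $(\sigma,\omega,p,q)$, which is allowed because $q'\leq p'$. The last step is \eqref{doob}. Taking the supremum over $g$ of norm one proves the proposition, and with it Theorem~\ref{main}.
\end{proof}

\begin{remark}
Let the cells be the dyadic cubes of $\R^d$ below a fixed size, and let $\lambda_j$ equal a constant $\lambda_Q$ on each $Q\in\Pa_j$. Then $S(f\,d\sigma)=\sum_Q\lambda_Q\chi_Q\int_Qf\,d\sigma$, and $u_i=\sum_{R\subseteq Q}\lambda_R\sigma(R)\chi_R$ on $Q\in\Pa_i$. Letting the size tend to infinity, we see that this section on its own proves the testing theorem of \cite{NTV,LSU}, with the constant $p'q$.
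\end{remark}

\begin{thebibliography}{99}

\bibitem{GL} F.~Gon\c{c}alves and E.~Lorist, \emph{Sharp mixed $A_p$--$A_\infty$ estimates for sparse operators on filtered and nonhomogeneous measure spaces}, arXiv:2609.20531.

\bibitem{HHL} T.~S. H\"anninen, T.~P. Hyt\"onen and K.~Li, \emph{Two-weight $L^p$-$L^q$ bounds for positive dyadic operators: unified approach to $p\leq q$ and $p>q$}, arXiv:1412.2593.

\bibitem{HV} T.~S. H\"anninen and I.~E. Verbitsky, \emph{On two-weight norm inequalities for positive dyadic operators}, arXiv:1809.10800.

\bibitem{H} T.~P. Hyt\"onen, \emph{The $A_2$ theorem: remarks and complements}, arXiv:1212.3840.

\bibitem{HK} T.~Hyt\"onen and A.~Kairema, \emph{Systems of dyadic cubes in a doubling metric space}, Colloq. Math. \textbf{126} (2012), 1--33.

\bibitem{K} A.~Kairema, \emph{Two-weight norm inequalities for potential type and maximal operators in a metric space}, Publ. Mat. \textbf{57} (2013), 3--56; arXiv:1105.2661.

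\bibitem{LSU} M.~T. Lacey, E.~T. Sawyer and I.~Uriarte-Tuero, \emph{Two weight inequalities for discrete positive operators}, arXiv:0911.3437.

\bibitem{NTV} F.~Nazarov, S.~Treil and A.~Volberg, \emph{The Bellman functions and two-weight inequalities for Haar multipliers}, J. Amer. Math. Soc. \textbf{12} (1999), 909--928.

\bibitem{S82} E.~T. Sawyer, \emph{A characterization of a two-weight norm inequality for maximal operators}, Studia Math. \textbf{75} (1982), 1--11.

\bibitem{S88} E.~T. Sawyer, \emph{A characterization of two weight norm inequalities for fractional and Poisson integrals}, Trans. Amer. Math. Soc. \textbf{308} (1988), 533--545.

\bibitem{SW} E.~T. Sawyer and R.~L. Wheeden, \emph{Weighted inequalities for fractional integrals on Euclidean and homogeneous spaces}, Amer. J. Math. \textbf{114} (1992), 813--874.

\bibitem{SWZ} E.~T. Sawyer, R.~L. Wheeden and S.~Zhao, \emph{Weighted norm inequalities for operators of potential type and fractional maximal functions}, Potential Anal. \textbf{5} (1996), 523--580.

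\bibitem{T} S.~Treil, \emph{A remark on two weight estimates for positive dyadic operators}, arXiv:1201.1455.

\bibitem{VW} I.~E. Verbitsky and R.~L. Wheeden, \emph{Weighted norm inequalities for integral operators}, Trans. Amer. Math. Soc. \textbf{350} (1998), 3371--3391.

\bibitem{W} D.~Williams, \emph{Probability with Martingales}, Cambridge University Press, 1991.

\end{thebibliography}

\end{document}
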